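\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oE}{\overline{E}}
\newcommand{\gd}{\text{\rm gd}}
\newcommand{\ed}{\text{\rm ed}}
\newcommand{\tw}{\text{\rm tw}}
\newcommand{\mr}{\text{\rm mr}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The graph complement conjecture for\\ weakly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The graph complement conjecture for weakly chordal graphs}
\institute{}
\maketitle

\begin{abstract}
The graph complement conjecture states that the real minimum ranks of a graph on $n$ nodes and of its complement add up to at most $n+2$. Its strong form is the inequality $\nu(G)+\nu(\oG)\ge n-2$ for the Colin de Verdi\`ere parameter $\nu$. We prove the strong form for all weakly chordal graphs. For these graphs we show that van der Holst's parameter $\nu^=$ and the Gram dimension are both equal to the tree-width plus one, which also answers a question of Laurent and Varvitsiotis for this class. Conversely, weakly chordal graphs are the only ones for which this equality persists under complementation, deletion and duplication of nodes. We do not settle the conjecture for arbitrary graphs.
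\end{abstract}

\section{Introduction}

A basic problem of combinatorial matrix theory is to find the smallest rank of a symmetric matrix whose pattern of zero and nonzero entries is prescribed. For positive semidefinite (psd) matrices this amounts to labeling the nodes of a graph by vectors of small dimension, so that two nodes get orthogonal vectors exactly when they are not adjacent. A high rank can be forced only by many zeros, and the zeros of a graph are the nonzeros of its complement. This leads to the question considered here: how large can the minimum ranks of a graph and of its complement be at the same time?

\medskip
We write $\SSS^n$ for the real symmetric $n\times n$ matrices and $\SSS^n_+$ for the psd ones. A graph $G=(V=[n],E)$ has complement $\oG=(V,\oE)$, clique number $\omega(G)$ and tree-width $\tw(G)$. The entries of a matrix {\em on $V\cup E$} are its diagonal entries and those indexed by edges. The {\em minimum rank} $\mr(G)$ is the least rank of a matrix $M\in\SSS^n$ whose nonzero off-diagonal entries are exactly those indexed by $E$, and $\mr_+(G)$ is the same minimum over $\SSS^n_+$. Set
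$$\CC(G)=\{M\in\SSS^n_+\mid M_{ij}=0 \text{ for } ij\in\oE\}.$$

\begin{definition}
A matrix $M\in\CC(G)$ has the Strong Arnold Property (SAP) if $X=0$ is the only matrix in $\SSS^n$ which vanishes on $V\cup E$ and satisfies $MX=0$. The parameter $\nu^=(G)$ is the largest corank of such a matrix $M$ \cite{H03}. The parameter $\nu(G)$ is obtained by requiring in addition that $M_{ij}\ne0$ for all $ij\in E$ \cite{CdV98}.
\end{definition}

The {\em graph complement conjecture}, posed at an AIM workshop in 2006, is the inequality $\mr(G)+\mr(\oG)\le n+2$. In \cite{BBFHHH} the same bound is conjectured for $\mr_+$, as well as the inequality
\begin{equation}\label{gcc}
\nu(G)+\nu(\oG)\ge n-2,
\end{equation}
which implies both, since $\mr(G)\le\mr_+(G)\le n-\nu(G)$.

Inequality (\ref{gcc}) is known for several classes of graphs. It is preserved by joins \cite{BBFHHH} and thus holds for cographs. For chordal graphs and their complements it comes from the work of Sinkovic and van der Holst \cite{SH11} on complements of partial $k$-trees, which is the closest predecessor of this paper. For regular graphs it follows from Hall's theorem that $\nu(G)$ is at least the minimum degree \cite{Hall}. For arbitrary graphs, versions of (\ref{gcc}) with $n$ replaced by a fraction of $n$ are given in \cite{BFGL}, and the analogue for tree-width is proved in \cite{JW12}.

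\medskip
A second open question concerns the {\em Gram dimension} $\gd(G)$ of \cite{LV12}. This is the least $k$ such that each matrix in $\SSS^n_+$ agrees on $V\cup E$ with some psd matrix of rank at most $k$.

\begin{theorem}{\rm \cite{LV12,LV14a}}\label{theoLV}
Every graph satisfies $\nu^=(G)\le\gd(G)\le\tw(G)+1$.
\end{theorem}

Laurent and Varvitsiotis \cite{LV14b} ask whether the first inequality is always an equality. We answer both questions for a classical family of perfect graphs. A {\em hole} is an induced cycle of length at least 4, an {\em antihole} is the complement of a hole, and either is {\em long} if it has at least 5 nodes. A graph is {\em weakly chordal} if it has no long hole and no long antihole \cite{Hay85}. A {\em blow-up} of a graph is a nonempty graph obtained by replacing each node by a (possibly empty) stable set and each edge by a complete bipartite graph.

\medskip
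\noindent{\bf Main Theorem.} Every weakly chordal graph $G$ on $n$ nodes satisfies
$$\nu^=(G)=\gd(G)=\tw(G)+1\qquad\text{and}\qquad \nu(G)+\nu(\oG)\ge n-2.$$
Moreover, a graph $G$ is weakly chordal if and only if $\gd(G')=\tw(G')+1$ for all blow-ups $G'$ of $G$ and of $\oG$.
\medskip

In particular $\mr(G)+\mr(\oG)\le\mr_+(G)+\mr_+(\oG)\le n+2$ for weakly chordal graphs, and the path on four nodes attains this bound. Besides chordal graphs and cographs, the class contains the chordal bipartite, permutation and distance-hereditary graphs, and the complements of all of these. Our result is a partial one, in that we resolve neither question for general graphs. The last part of the Main Theorem shows that tree-width alone cannot do so.

\medskip
In Section \ref{secbasic} we collect the facts about the SAP that we need. Section \ref{secbramble} contains two graph theoretical results, which we combine in Section \ref{secproof} to prove the first part of the Main Theorem. The second part is proved in Section \ref{secsdp} by means of semidefinite programming. Section \ref{seclinks} gives consequences for Euclidean realizations and for the complexity of the parameters.

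\section{Basic properties of the parameter $\nu^=$}\label{secbasic}

For $P\in\oR^{n\times r}$ let $\varphi(P)\in\oR^{\oE}$ be the list of the entries of $PP^T$ indexed by $\oE$. A matrix $X\in\SSS^n$ supported on $\oE$ is orthogonal to $PQ^T+QP^T$ for all $Q$ if and only if $XP=0$. Hence a matrix $PP^T\in\CC(G)$ has the SAP precisely when the differential of $\varphi$ at $P$ is surjective.

We first show that zero entries on the edges can be removed at the price of one dimension.

\begin{lemma}\label{lemfaithful}
Every graph satisfies $\nu(G)\ge\nu^=(G)-1$.
\end{lemma}

\begin{proof}
For a complete graph use the all-ones matrix. Otherwise, let $M=PP^T$ attain $\nu^=(G)$, where $P$ has $r=n-\nu^=(G)$ columns. By the implicit function theorem there is a smooth map $\sigma$, defined near $0\in\oR^{\oE}$, with $\sigma(0)=P$ and $\varphi(\sigma(a))=a$. For small $u\in\oR^n$ set
$$P_u=\sigma\big((-u_ku_l)_{kl\in\oE}\big),\qquad M_u=P_uP_u^T+uu^T.$$
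Then $M_u$ lies in $\CC(G)$ and has rank at most $r+1$. It has the SAP, because $XM_u=0$ implies $XP_u=0$ and the differential of $\varphi$ is still surjective at $P_u$. For $ij\in E$ we have
$$(M_u)_{ij}=M_{ij}+q_{ij}(u)+O(\|u\|^4),$$
where $q_{ij}(u)$ is the sum of $u_iu_j$ and a linear combination of the monomials $u_ku_l$ ($kl\in\oE$). No $q_{ij}$ is the zero polynomial, so we can choose $u$ with $q_{ij}(u)\neq0$ for all $ij\in E$. For small $\epsilon>0$ the matrix $M_{\epsilon u}$ is then nonzero on every edge.
\qed\end{proof}

\begin{lemma}\label{lempendant}
Let $G^+$ arise from $G$ by adding a node $p$ with a single neighbor $q$. If $\nu^=(G^+)\ge3$, then $\nu^=(G)\ge\nu^=(G^+)$.
\end{lemma}

\begin{proof}
Let $M$ attain $\nu^=(G^+)$. As its corank is at least 3, there is a nonzero $x\in\ker M$ with $x_p=x_q=0$. If $M_{pp}=0$, then the unit vector $e_p$ lies in $\ker M$ and $X=e_px^T+xe_p^T$ violates the SAP. Thus $M_{pp}>0$.

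Let $T$ be the linear map extending $x\in\oR^V$ by the coordinate $x_p=\lambda x_q$, where $\lambda=-M_{pq}/M_{pp}$. The psd matrix $M'=T^TMT$ agrees with $M$ at all off-diagonal positions indexed by $V$, so $M'\in\CC(G)$. Row $p$ of $M$ shows that $\ker M$ lies in the range of $T$, and therefore $\ker M=T(\ker M')$. Suppose that $X'\in\SSS^n$ vanishes on $V\cup E$ and $M'X'=0$. Then $X=TX'T^T$ extends $X'$ and satisfies $MX=0$, while $X_{pp}$ and $X_{pq}$ are multiples of $X'_{qq}=0$. Hence $X=0$, and $M'$ has the SAP.
\qed\end{proof}

The next lemma is a version for $\nu^=$ of the bound in \cite{SH11}. Its proof uses an acyclic coloring; such colorings were used for a related independence question in \cite{GS18}.

\begin{lemma}\label{lemcolor}
If $\oG$ is a spanning subgraph of a chordal graph $H$, then $\nu^=(G)\ge n-\omega(H)$.
\end{lemma}

\begin{proof}
Take a proper coloring $c$ of $H$ with $\omega(H)$ colors, and let $P$ be the matrix whose $i$th row is the unit vector $e_{c(i)}\in\oR^{\omega(H)}$. Then $PP^T\in\CC(G)$. Let $X\in\SSS^n$ be supported on $\oE$ with $XP=0$. This means that each row of $X$ sums to zero over each color class. Two color classes induce a bipartite chordal subgraph of $H$, that is, a forest. If $X$ were nonzero on some edges of this forest, these edges would form a forest with a leaf, and the row of that leaf would have a nonzero sum. Hence $X=0$.
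\qed\end{proof}

\section{Brambles in weakly chordal graphs}\label{secbramble}

Two sets of nodes {\em touch} if they intersect or are joined by an edge. A {\em bramble} is a family of pairwise touching nonempty sets, each inducing a connected subgraph. Its {\em order} is the least size of a set meeting all its members.

\begin{theorem}{\rm \cite{ST93}}\label{theoST}
The largest order of a bramble in $G$ is $\tw(G)+1$.
\end{theorem}

In general the members of an optimal bramble have to be large. We show that in a weakly chordal graph nodes and edges suffice.

\begin{proposition}\label{propbramble}
A weakly chordal graph $G$ has a bramble of order $\tw(G)+1$ whose members have at most two nodes.
\end{proposition}

\begin{proof}
Among the brambles of order $\tw(G)+1$ choose one, $\BB$, with the least total size of its members. Suppose that $B\in\BB$ has at least three nodes.

Let $x\in B$ not be a cut node of $G[B]$. Replacing $B$ by $B-x$ cannot decrease the order, so by minimality some $B_x\in\BB$ does not touch $B-x$. Since $x$ has a neighbor in $B-x$, the set $B_x$ is disjoint from $B$. As $B_x$ touches $B$, we conclude:
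\begin{equation}\label{private}
x \text{ is the unique node of } B \text{ having a neighbor in } B_x.
\end{equation}

Let $x,y$ be two such nodes. The set $B_x\cup B_y$ is connected, so there is a shortest $x$--$y$ path with nonempty interior contained in $B_x\cup B_y$. By (\ref{private}) it has at least two interior nodes, and they have no neighbor in $B\setminus\{x,y\}$. Together with a shortest $x$--$y$ path in $G[B]$ it forms a hole, which must have length 4. Therefore $x$ and $y$ are adjacent, and there is a path
\begin{equation}\label{square}
x,\,x',\,y',\,y\qquad\text{with } x'\in B_x,\ y'\in B_y.
\end{equation}
A connected graph with a cut node has two nonadjacent nodes which are not cut nodes (take them in different end blocks). Hence $G[B]$ has no cut node, and $B$ is a clique.

Pick distinct $x,y,z\in B$, with $x',y'$ as in (\ref{square}). By (\ref{square}) for the pair $z,y$, some neighbor $z'\in B_z$ of $z$ has a neighbor in $B_y$. The set $W=B_y\cup\{x',z'\}$ is connected, and by (\ref{private}) the only neighbors of $x$ and $z$ in $W$ are $x'$ and $z'$, respectively. So a shortest $x'$--$z'$ path in $G[W]$ forms a hole with $z$ and $x$, which forces $x'z'\in E$. If $y'z'\notin E$, then $y,y',x',z',z$ is a hole of length 5. If $y'z'\in E$, then $x,y,z,x',y',z'$ induce two triangles joined by a perfect matching, which is the antihole on 6 nodes. Both cases are impossible.
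\qed\end{proof}

We now pass to the complement. Two edges of $G$ fail to touch exactly when they are the two diagonals of a hole of length 4 in $\oG$. Accordingly, call a set $F$ of non-edges of a graph $H$ {\em admissible} if no hole of length 4 in $H$ has both its diagonals in $F$.

A {\em two-pair} consists of two nonadjacent nodes such that every induced path between them has exactly two edges.

\begin{theorem}{\rm \cite{HHM89}}\label{theoHHM}
Every weakly chordal graph which is not complete has a two-pair.
\end{theorem}

The idea of adding an edge between the nodes of a two-pair, used below, is from \cite{SS95}. The next result is closely related to the min-max theorem of \cite{BDS10} on covering weakly chordal graphs by complements of chordal graphs.

\begin{proposition}\label{propsandwich}
Let $H$ be weakly chordal and let $F$ be an admissible set of non-edges of $H$. Then $H$ is a spanning subgraph of a chordal graph having no edge in $F$.
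\end{proposition}

\begin{proof}
We use the following observation.

\smallskip
\noindent $(*)$ If $xy$ is an edge of an antihole with at least 6 nodes, then deleting this edge leaves an induced path $x,b,a,y$.

\smallskip
\noindent Indeed, $x$ and $y$ split the complementary cycle into two arcs of length at least 2. If one arc has length at least 4, let $a$ and $b$ be the neighbors of $x$ and $y$ on it. Otherwise both have length 3, and we take $a$ next to $x$ on one arc and $b$ next to $y$ on the other.

We argue by induction, first on the number of nodes and then on the number of non-edges. If $H$ is complete there is nothing to prove. Otherwise let $u,v$ be a two-pair.

Assume first that $uv\notin F$. A hole of $H+uv$ which is not a hole of $H$ would give an induced $u$--$v$ path in $H$ with at least three edges. By $(*)$, so would a new antihole with at least 6 nodes. As the antihole on 5 nodes is a hole, $H+uv$ is weakly chordal and $F$ is admissible for it, and induction applies.

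Assume now that $uv\in F$, and let $S$ be the set of common neighbors of $u$ and $v$. By admissibility no pair of $F$ lies inside $S$. Since $u,v$ is a two-pair, $S$ separates $u$ from $v$. Let $A$ be the component of $H-S$ containing $u$, and let $B$ consist of all other nodes of $H-S$. Let $H_A$ and $H_B$ arise from $H[A\cup S]$ and $H[B\cup S]$ by making $S$ a clique.

No induced path of $H$ with at least three edges has its ends in $S$ and its interior in $A$, since it would form a long hole with $v$. A hole of $H_A$ using a new edge meets the clique $S$ only in the ends of that edge, and so it would yield such a path. If an antihole of $H_A$ with at least 6 nodes uses a new edge $xy$, then the nodes $a,b$ in $(*)$ lie in $A$, as each has a non-neighbor in the clique $S$, and we again get such a path. Hence $H_A$ is weakly chordal and the pairs of $F$ inside $A\cup S$ are admissible for it. The same holds for $H_B$, with $u$ in the role of $v$.

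By induction, $H_A$ and $H_B$ extend to chordal graphs with no edge in $F$. Their union is a clique sum along $S$. It is therefore chordal, it contains $H$, and it has no edge in $F$.
\qed\end{proof}

\section{Proving the conjecture for weakly chordal graphs}\label{secproof}

\begin{theorem}\label{theoequal}
If $G$ is weakly chordal, then $\nu^=(G)=\gd(G)=\tw(G)+1$.
\end{theorem}

\begin{proof}
Set $k=\tw(G)+1$. By Theorem \ref{theoLV} it suffices to show $\nu^=(G)\ge k$. If $k\le2$, then $G$ has a clique of size $k$, and the diagonal matrix with entries 0 on this clique and 1 elsewhere has the SAP. Let $k\ge3$.

Form $G^+$ by attaching a pendant node $q^+$ to each node $q$ of $G$. Long holes and antiholes have no node of degree 1, so $G^+$ is weakly chordal, and so is its complement. Take a bramble $\BB$ in $G$ as in Proposition \ref{propbramble} and enlarge each singleton $\{q\}\in\BB$ to $\{q,q^+\}$. This gives a set $F$ of pairwise touching edges of $G^+$. A set meeting all of them has at least $k$ nodes, since replacing each $q^+$ in it by $q$ gives a set meeting all members of $\BB$.

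The set $F$ is admissible for the complement of $G^+$. By Proposition \ref{propsandwich}, this complement is a spanning subgraph of a chordal graph $H$ with no edge in $F$. The nodes outside a maximum clique of $H$ meet every member of $F$, so $2n-\omega(H)\ge k$. Lemma \ref{lemcolor} gives $\nu^=(G^+)\ge k$. Removing the pendant nodes one at a time with Lemma \ref{lempendant}, we obtain $\nu^=(G)\ge k$.
\qed\end{proof}

\begin{theorem}\label{theogcc}
If $G$ is weakly chordal, then $\nu(G)+\nu(\oG)\ge n-2$.
\end{theorem}

\begin{proof}
The graph $G$ is a spanning subgraph of a chordal graph with clique number $\tw(G)+1$. Hence $\nu^=(\oG)\ge n-\tw(G)-1$ by Lemma \ref{lemcolor}. Theorem \ref{theoequal} now gives $\nu^=(G)+\nu^=(\oG)\ge n$, and we apply Lemma \ref{lemfaithful} to $G$ and to $\oG$.
\qed\end{proof}

\section{Bounding the Gram dimension by semidefinite programming}\label{secsdp}

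In this section we show that every long antihole has a blow-up for which the tree-width bound is not tight. To bound the Gram dimension from above, we stretch a configuration along the non-edges and use the optimal dual solution as a stress matrix. Stretching along one non-edge is the method of \cite{Belk,SY06,LV12}. Here we stretch along all of them, with weights which force the stress matrix to have large rank.

\begin{lemma}\label{lemstretch}
Let $C\in\SSS^n$ and $\rho<n$. If every psd matrix which agrees with $C$ on $\oE$ has rank at least $\rho$, then $\gd(G)\le n-\rho$.
\end{lemma}

\begin{proof}
For a positive definite matrix $Y$ consider the program
$$\min\ \la C,X\ra\ \text{ subject to }\ X_{ij}=Y_{ij}\ (ij\in V\cup E),\quad X\succeq0.$$
It is strictly feasible and its feasible region is compact. Hence there are an optimal solution $X$ and an optimal dual slack matrix $\Omega\succeq0$ with $\Omega X=0$. As $\Omega$ agrees with $C$ on $\oE$, the rank of $X$ is at most $n-\rho$. For singular $Y\succeq0$, apply this to $Y+\epsilon I$ and take a limit point as $\epsilon\to0$.
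\qed\end{proof}

\begin{proposition}\label{propantihole}
Let $\ell\ge5$ and $m=\ell+1$. Let $G$ be the blow-up of the antihole on $\ell$ nodes in which each node is replaced by $m$ nodes. Then $\gd(G)\le\tw(G)$.
\end{proposition}

\begin{proof}
Here $n=\ell m$, and $\oG$ consists of cliques $V_1,\ldots,V_\ell$ of size $m$, with cyclically consecutive ones completely joined. It has no hole of length 4, so the edges of $G$ form a bramble, of order $n-\omega(\oG)=n-2m$. Thus $\tw(G)\ge n-2m-1$.

Define $C$ on $\oE$ as follows. Its entries inside each $V_i$ are $-1$, and its blocks $V_i\times V_{i+1}$ are zero for $1\le i<\ell$. The block $V_1\times V_\ell$ is zero if $\ell$ is odd, and it is the identity matrix if $\ell$ is even. By Lemma \ref{lemstretch} it suffices to show that no vectors in $\oR^{2m}$ have these inner products.

Suppose such vectors exist, and let $U_i$ be the span of those labeling $V_i$. Their Gram matrix is a positive diagonal matrix minus the all-ones matrix, so $\dim U_i\ge m-1$. For $i\le\ell-2$, both $U_i$ and $U_{i+2}$ lie in $U_{i+1}^\perp$, which has dimension at most $m+1$. Intersecting a subspace of $U_i$ with $U_{i+2}$ therefore lowers its dimension by at most 2. If $j$ is the largest odd integer with $j\le\ell$, we get
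$$\dim\,(U_1\cap U_3\cap\cdots\cap U_j)\ge m-j\ge1.$$
Let $w\ne0$ lie in this intersection. If $\ell$ is odd, then $w$ lies in the two orthogonal subspaces $U_1$ and $U_\ell$, a contradiction. If $\ell$ is even, then $w\in U_{\ell-1}$ is orthogonal to $U_\ell$. But if we write $w$ as a combination of the vectors of $V_1$, the coefficients are its inner products with the vectors of $V_\ell$. Hence $w=0$, again a contradiction.
\qed\end{proof}

We can now finish the proof of the Main Theorem. No two nodes of a long hole or antihole have the same neighbors. So if $G$ is weakly chordal, then all blow-ups of $G$ and $\oG$ are weakly chordal, and Theorem \ref{theoequal} applies to them. If $G$ is not weakly chordal, then $G$ or $\oG$ contains a long antihole, and thus has a blow-up as in Proposition \ref{propantihole}.

\section{Links to Euclidean realizations and complexity}\label{seclinks}

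Let $\ed(G)$ be the least $d$ such that the edge lengths of any placement of the nodes of $G$ in a Euclidean space can be reproduced in $\oR^d$. Belk and Connelly \cite{Belk,BC} characterized the graphs with $\ed(G)\le d$ for $d\le3$, and they showed that $\ed(G)\le\tw(G)$ for every graph with an edge. For weakly chordal graphs we obtain a characterization in all dimensions. The link with the SAP is due to Oba and Tanigawa \cite{OT}; we include a short proof of the inequality that we need.

\begin{lemma}\label{lemed}
Every graph satisfies $\ed(G)\ge\nu^=(G)-1$.
\end{lemma}

\begin{proof}
Let $M$ attain $k=\nu^=(G)$. Deleting the nodes on which all of $\ker M$ vanishes preserves the corank and the SAP, since $M\succeq 0$, and it does not increase $\ed(G)$. After a diagonal scaling we may thus assume that $M\one=0$, where $\one$ is the all-ones vector.

The orthogonal projection $Y$ onto $\ker M\cap\one^\perp$ is the Gram matrix of a centered configuration of dimension $k-1$. Let $Y'$ be the Gram matrix of a centered configuration with the same edge lengths, and let $h$ be the diagonal of $Y'-Y$. Then
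$$X=Y'-Y-\tfrac12(h\one^T+\one h^T)$$
vanishes on $V\cup E$. Hence $\la M,Y'\ra=\la M,X\ra=0$, which gives $MY'=0$ and $MX=-\frac12Mh\one^T$. As $M$ and $X$ have disjoint supports, $MX$ has zero diagonal. So $Mh=0$, and the SAP gives $X=0$. Finally $(Y'-Y)\one=0$ forces $h=0$, that is, $Y'=Y$.
\qed\end{proof}

\begin{corollary}
Let $G$ be a weakly chordal graph with at least one edge. Then $\ed(G)=\tw(G)$ and $\tw(G)\le\nu(G)\le\tw(G)+1$. On this class the parameters $\nu^=$, $\gd$ and $\ed$ can be computed in polynomial time.
\end{corollary}

\begin{proof}
Combine Theorem \ref{theoequal} with Lemmas \ref{lemfaithful} and \ref{lemed}. The tree-width of a weakly chordal graph can be computed in polynomial time \cite{BT01}.
\qed\end{proof}

\end{document}
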